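# The Lyapunov Characteristic Exponents of quasiperiodic orbits and their fast computation

Claude

*Autonomous unpublished manuscript*

*Make haste slowly.*
***Festina lente*** (Latin proverb)

**Abstract.** On the invariant tori of a symplectic map, the standard method for the Lyapunov Characteristic Exponents (LCEs) typically has an error of order $\ln T/T$ after $T$ steps. The shear around the tori prevents nonnegative weights from improving this beyond $1/T$. We construct explicit weights of both signs, independent of the system, which reduce the error of all LCEs to
$$\exp\left[-c\,(T\ln^2T)^{1/(\nu+3)}\right]$$
on every analytic KAM torus with Diophantine exponent $\nu$. The same bound holds for all analytically reducible Diophantine orbits, whose LCEs may be nonzero or multiple. We prove that no stable weighting has a better worst-case rate, apart from the value of $c$. The new method converges whenever the standard one does, and for chaotic orbits with summable correlations its additional statistical error can be made negligible.

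## 1 Introduction

The *Lyapunov Characteristic Exponents (LCEs)* $\chi_1\ge\chi_2\ge\cdots$ give the exponential rates at which deviations from an orbit grow. They exist almost everywhere by the theorem of Oseledec [9]. The *standard method* of Benettin et al. [2] obtains $\chi_p$ as the limit of a time average $X_p(T)$. Both results are surveyed by Skokos [15], who also explains why the convergence is slow for regular motion. Neighboring tori rotate with different frequencies, a property called *shear*. Deviation vectors therefore grow linearly, and $X_1(T)$ is of order $\ln T/T$.

In this paper we keep the orthonormalizations of the standard method and change only the final average. Put
$$K_\nu(T)=(T\ln^2T)^{1/(\nu+3)}.\tag{1}$$
We establish three properties of the new average $\widetilde X_p(T)$.

1. It converges whenever $X_p(T)$ does, and it amplifies errors in the data by at most an absolute constant (Theorem 1).
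2. Its error is $O(e^{-cK_\nu(T)})$ for analytically reducible orbits with Diophantine exponent $\nu$, which include the orbits on KAM tori (Theorem 2).
3. No stable weighting improves this rate (Theorem 3). For almost all frequency vectors of $N$-dimensional tori, the critical power of $T$ in the exponent is $1/(N+3)$.

All results are analytical, and no numerical experiments are reported. The letters $C,c$ denote positive constants, independent of $T$, which may change from line to line. We write $\mathbb T=\mathbb R/2\pi\mathbb Z$, $\|\xi\|_{\mathbb T}=\operatorname{dist}(\xi,2\pi\mathbb Z)$, and $|j|$ for the maximum norm of an integer vector.

Section 2 recalls the standard method and gives a simple example, and Section 3 reviews earlier work.

Section 4 describes the output of the standard method on quasiperiodic orbits. Section 5 contains the new weights, the algorithm and the error estimates.

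Section 6 proves optimality. Two technical lemmas are proved in the appendices.

## 2 The standard method and its weighted versions

### 2.1 Stretching numbers and weights

Let $f$ be a local diffeomorphism of an $l$-dimensional phase space with global coordinates, some of which may be angles. For a flow, $f$ is the map over one renormalization interval. Lengths are measured in an analytic Riemannian metric, for example the Euclidean one. We denote by $\mathbf Y_n$ the matrix of $Df^n$ along the orbit, in analytic orthonormal frames.

The standard method evolves initially orthonormal deviation vectors $\mathbf w_1,\mathbf w_2,\dots$ and applies the Gram–Schmidt procedure after each step. Let $\gamma_{pn}$ be the length of the $p$th orthogonalized vector at step $n$. We call $\ln\gamma_{pn}$ the *stretching numbers*. They satisfy [2, 15]
$$\sum_{k=1}^n\sum_{q=1}^p\ln\gamma_{qk}=\ln\|\mathbf Y_n\mathbf w_1\wedge\cdots\wedge\mathbf Y_n\mathbf w_p\|=:\ell_p(n),\tag{2}$$
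and $X_p(T)=T^{-1}\sum_{n=1}^T\ln\gamma_{pn}$.

We write $\chi_p=\lim X_p(T)$ whenever the limit exists. If $\mathbf Y_n$ is regular in the sense of Lyapunov, this is the $p$th LCE for almost all initial vectors (Condition R of [2]).

**Definition 1.** A *weighting* assigns to every large $T$ real numbers $\rho_1,\dots,\rho_T$, independent of the orbit, with $\sum\rho_n=1$. It estimates $\chi_p$ by $\sum\rho_n\ln\gamma_{pn}$. It is *stable* if $\Gamma:=\sup_T\sum|\rho_n|<\infty$.

The number $\Gamma$ bounds the amplification of errors in the stretching numbers. By the uniform boundedness principle, every weighting that returns the limit of each convergent sequence is stable.

### 2.2 A simple example

Consider the twist map $(\theta,I)\mapsto(\theta+I,I)$ with the Euclidean norm and $\mathbf w_1=(0,1)$. Here $\chi_1=0$ and
$$\ln\gamma_{1n}=\frac12\ln\frac{n^2+1}{(n-1)^2+1}\ge\frac{2n-1}{2(n^2+1)}\ge\frac1{4n}.$$
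Hence every nonnegative weighting has an error of at least $1/(4T)$, however smooth its weights are.

## 3 Historical notes: Accelerating the computation of LCEs

The linear growth of deviations from quasiperiodic orbits was pointed out by Casati et al. [3]. The MEGNO indicator [4] weights the stretching numbers by powers of time. It exploits the known leading term of this growth, which leaves an algebraic remainder.

A second approach, going back to Laskar [7], uses smooth nonnegative windows. Das et al. [5] and Das and Yorke [6] proved that the resulting averages of smooth functions along Diophantine rotations converge faster than any power of $T$. Tong and Li obtained stretched exponential rates for analytic functions [16], treated exponentially decaying transients [17], and proved optimality results for such windows [18]. Ruth and Bindel [11] adapted the weights to the orbit. These theorems do not cover the stretching numbers of a torus with shear, which contain a series in $1/n$ with quasiperiodic coefficients.

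Fast convergence of windowed LCEs was observed numerically in [5]. The work closest to ours is that of Sander and Meiss [12], who examined the whole spectrum. They identified tori with shear as an exception, common in the symplectic case, on which the windowed averages converge only like $1/T$. To our knowledge, no weighting was known to give more than an algebraic rate on these tori.

Our construction combines two classical ideas. One is Richardson extrapolation, whose stability is discussed by Sidi [14]. The other is the localization of a sampling kernel by a Gaussian factor, analyzed by contour integration as in Schmeisser and Stenger [13]. Our lower bound is similar in spirit to the conflict between speed and stability found by Platte et al. [10] for equispaced approximation.

## 4 Quasiperiodic orbits: Theoretical treatment

### 4.1 Definitions and basic examples

**Definition 2.** A vector $\Omega$ is *Diophantine with exponent* $\nu>0$ if, for some $\delta>0$,
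$$\|j\cdot\Omega\|_{\mathbb T}\ge\delta|j|^{-\nu}\tag{3}$$
for all integer vectors $j$ with $j\cdot\Omega\notin2\pi\mathbb Z$. Exact resonances are thus allowed. The set of vectors satisfying (3) for all $j\neq0$ is denoted by $\mathcal D(\delta,\nu)$.

For $\nu>N$, almost every point of $\mathbb T^N$ belongs to some $\mathcal D(\delta,\nu)$.

**Definition 3.** An orbit is *analytically (smoothly) reducible* if
$$\mathbf Y_n=\mathbf P(n\omega)\,\mathbf\Lambda^n\,\mathbf P(0)^{-1},$$
where $\omega\in\mathbb T^d$, the matrix $\mathbf\Lambda$ is constant and invertible, and $\mathbf P:\mathbb T^d\to GL(l,\mathbb C)$ is real-analytic ($C^\infty$). Its *frequency vector* is $\Omega=(\omega,\psi)$, where $\psi$ lists the arguments of the eigenvalues of $\mathbf\Lambda$.

Nothing is assumed about the moduli of these eigenvalues or about the Jordan form of $\mathbf\Lambda$. The definition therefore includes reducible elliptic and hyperbolic tori of lower dimension, as well as reducible attracting tori of dissipative systems. For KAM tori reducibility is automatic. This is well known (see e.g. [8]), and we recall the argument.

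**Proposition 1.** *Let $f$ be analytic, and let $\mathbf z$ be an analytic embedding of $\mathbb T^d$ with $f(\mathbf z(\theta))=\mathbf z(\theta+\omega)$ and $\omega\in\mathcal D(\delta,\nu)$. Assume that either*

*(a) $f$ is symplectic, $l=2d$ and the torus is Lagrangian, or*

*(b) $\det Df=1$ and $l=d+1$.*

*Then every orbit on the torus is analytically reducible, and all eigenvalues of $\mathbf\Lambda$ equal $1$. The same holds in the $C^\infty$ category.*

*Proof.* The matrix $\mathbf E=D\mathbf z$ satisfies $Df\,\mathbf E(\theta)=\mathbf E(\theta+\omega)$. In case (a), complete it to the symplectic matrix $\mathbf P_0=[\mathbf E,\ \mathbf J^{-1}\mathbf E(\mathbf E^{\rm T}\mathbf E)^{-1}]$, where $\mathbf J$ is the standard symplectic matrix. In case (b), append a normal vector scaled so that $\det\mathbf P_0=1$. In both cases
$$\mathbf P_0(\theta+\omega)^{-1}Df\,\mathbf P_0(\theta)=\begin{bmatrix}\mathbf I&\mathbf B(\theta)\\0&\mathbf I\end{bmatrix},$$
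the lower right block being fixed by symplecticity or by the determinant.

Let $\overline{\mathbf B}$ be the mean of $\mathbf B$. By (3), the equation $\mathbf C(\theta+\omega)-\mathbf C(\theta)=\mathbf B(\theta)-\overline{\mathbf B}$ has an analytic (smooth) solution, given by its Fourier series. Multiplying $\mathbf P_0$ on the right by $\left[\begin{smallmatrix}\mathbf I&\mathbf C\\0&\mathbf I\end{smallmatrix}\right]$ replaces $\mathbf B$ by $\overline{\mathbf B}$. It remains to pass to orthonormal frames and to shift the origin of $\theta$. ∎

### 4.2 The stretching numbers of reducible orbits

**Lemma 1.** *For a reducible orbit, any orthonormal initial vectors and any $p$, the limit $\chi_p$ exists. There is $A>0$ such that for $n\ge A$*
$$\ln\gamma_{pn}=\chi_p+\sum_je^{in\,j\cdot\Omega}g_j(n)+O(e^{-cn}).\tag{4}$$
*The functions $g_j$ have the following properties.*

1. *They are holomorphic for $A\le|z|\le\infty$, where $|g_j|\le M_j$.*
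2. *$M_j\le Ce^{-c|j|}$ in the analytic case, and $M_j$ decays faster than any power of $|j|$ in the smooth case.*
3. *$g_j(\infty)=0$ whenever $j\cdot\Omega\in2\pi\mathbb Z$.*

*Proof.* Let $\mathbf P_p$ and $\mathbf\Lambda_p$ be the $p$th exterior powers of $\mathbf P$ and $\mathbf\Lambda$, and let $\mathbf u=\mathbf P_p(0)^{-1}(\mathbf w_1\wedge\cdots\wedge\mathbf w_p)$. Then
$$\mathbf\Lambda_p^n\mathbf u=\sum_\mu\mu^n\mathbf u_\mu(n),$$
where $\mu$ runs over the distinct eigenvalues of $\mathbf\Lambda_p$, and $\mathbf u_\mu$ is a polynomial with values in the generalized eigenspace of $\mu$. Each $\mu$ has the form $|\mu|e^{ik_\mu\cdot\psi}$ with an integer vector $k_\mu$.

Let $e^\lambda$ be the largest $|\mu|$ with $\mathbf u_\mu\ne0$, and let $s$ be the largest degree of the $\mathbf u_\mu$ with $|\mu|=e^\lambda$. For a vector of angles $\Theta=(\theta,\theta')$ define
$$\mathbf U(\Theta,\epsilon)=\mathbf P_p(\theta)\sum_{|\mu|=e^\lambda}e^{ik_\mu\cdot\theta'}\epsilon^s\mathbf u_\mu(1/\epsilon).$$
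This is a polynomial in $\epsilon$. Since distinct generalized eigenspaces are independent, $\mathbf U(\Theta,0)\neq0$ for all $\Theta$.

For real $\epsilon$, the function $\|\mathbf U\|^2$ is therefore a polynomial in $\epsilon$ whose constant term is bounded away from zero. Consequently $H=\ln\|\mathbf U\|$ extends holomorphically to a disc $|\epsilon|\le\epsilon_0$ and is analytic (smooth) in $\Theta$, uniformly on this disc. Its Fourier coefficients $H_j(\epsilon)$ decay as in property 2, and
$$\ell_p(n)=n\lambda+s\ln n+H(n\Omega,1/n)+O(e^{-cn}).$$
Thus $\ell_p(n)-\ell_p(n-1)$ has the form (4), with the constant $\lambda$ and the functions
$$H_j\!\left(\frac1z\right)-e^{-ij\cdot\Omega}H_j\!\left(\frac1{z-1}\right)-s\,\delta_{j0}\ln\left(1-\frac1z\right).$$
These have properties 1–3. By (2), subtracting the corresponding expression for $p-1$ (with $\ell_0=0$) proves the lemma. ∎

## 5 The extrapolated standard method

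### 5.1 Construction of the weights

Equation (4) contains two sources of error, namely oscillating terms and a nonoscillating series in $1/n$. We remove the first with a filter $\kappa$ and the second with a profile $W$.

Fix $\nu>0$ and $0<\eta\le1$, and set
$$K=K_\nu(T),\quad h=K^\nu,\quad L=hK,\quad\alpha=4L,\quad\beta=T-L,\quad R=\sqrt{\beta/\alpha},\quad m=\lfloor\eta R\rfloor.\tag{5}$$
Note that $T/L=K^2/\ln^2T\to\infty$. We take $T$ so large, depending on $\nu$ only, that $h,K\ge1$, $\beta-\alpha\ge T/2$ and $R\ge\max\{2,K/(3\ln T)\}$.

The filter is a de la Vallée Poussin kernel with a Gaussian factor:
$$\kappa(t)=\frac1hV\!\left(\frac th\right)e^{-t^2/(2hL)}\quad(|t|\le L),\qquad V(s)=\frac{\cos s-\cos2s}{\pi s^2},\tag{6}$$
and $\kappa(t)=0$ for $|t|>L$. Since $|V(s)|\le C/(1+s^2)$ and $\int V=1$, we have
$$\int|\kappa|\le C,\qquad\sup_x\sum_{n\in\mathbb Z}|\kappa(x-n)|\le C,\qquad\lim_{T\to\infty}\int\kappa=1.\tag{7}$$

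**Lemma 2.** *Let $x$ be real, and let $g$ be holomorphic with $|g|\le1$ on the rectangle $|\operatorname{Re}z-x|\le L+1$, $|\operatorname{Im}z|\le L$. Then, with absolute implied constants,*
$$\sum_n\kappa(x-n)e^{in\xi}g(n)=\begin{cases}O(e^{-K/2})&\text{if }\|\xi\|_{\mathbb T}\ge3/h,\\ g(x)+O(e^{-K/2})&\text{if }\|\xi\|_{\mathbb T}=0.\end{cases}$$

The proof is given in Appendix A.

For $\alpha<x<\beta$ put
$$y=\sqrt{\frac{\beta-x}{x-\alpha}},\qquad\vartheta=2m\arctan\frac yR,\qquad D=\left(\frac{R+1}{R-1}\right)^m,$$
and define the profile by
$$W(x)=\frac{D}{\beta-\alpha}\,G(y),\qquad G(y)=\cos\vartheta-\frac2\pi\ln y\,\sin\vartheta.\tag{8}$$
Outside $(\alpha,\beta)$ we set $W=0$. For $m=0$ this is the uniform density $W_0$ on $(\alpha,\beta)$.

**Lemma 3.** *With absolute constants $C$,*
$$\int W\,dx=1,\qquad\int W(x)\,x^{-k}dx=0\quad(1\le k\le m),\tag{9}$$
$$\int|W-W_0|^2dx\le\frac{C\eta}T,\qquad\int|W|\,dx\le C,\qquad\int x\,|dW|\le C,\tag{10}$$
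*where the last integral includes the jumps at $\alpha$ and $\beta$.*

*Proof.* The function $\zeta(z)=\sqrt{(z-\beta)/(z-\alpha)}$ maps the complement of $[\alpha,\beta]$ into the right half-plane, with $\zeta(\infty)=1$, $\zeta(0)=R$ and $\zeta(x+i0)=iy$. Consider
$$F(z)=-\frac{2D}{\beta-\alpha}\,\ln\zeta\,\left(\frac{R-\zeta}{R+\zeta}\right)^m.$$
It is holomorphic off $[\alpha,\beta]$ and satisfies $F(\bar z)=\overline{F(z)}$. It has at most logarithmic singularities at the endpoints, and $zF(z)\to1$ at infinity.

Since $\left((R-iy)/(R+iy)\right)^m=e^{-i\vartheta}$, we have $-\pi^{-1}\operatorname{Im}F(x+i0)=W(x)$. Cauchy's formula gives
$$F(z)=\int\frac{W(x)}{z-x}\,dx.$$
Letting $z\to\infty$ yields $\int W=1$. Moreover, $F$ vanishes to order $m$ at $z=0$, which yields the remaining identities in (9).

To prove (10), note first that $1\le D\le e^{2m/(R-1)}\le e^{4\eta}$ and $\vartheta\le2\eta y$. Hence
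$$|G-1|\le\min\{2,\vartheta\}(1+|\ln y|)\le2\sqrt{\eta y}\,(1+|\ln y|).$$
As $|dx|=2(\beta-\alpha)y(1+y^2)^{-2}dy$, the first bound follows. The second follows from it by the Cauchy–Schwarz inequality.

For the third bound we use
$$x=\beta\,\frac{1+y^2/R^2}{1+y^2},\qquad\vartheta'=\frac{2m/R}{1+y^2/R^2},\qquad|\sin\vartheta|\le m\sin\left(2\arctan\frac yR\right)=y\vartheta'.$$
They give
$$x|G'(y)|\le x\vartheta'(2+|\ln y|)\le2\eta\beta\,\frac{2+|\ln y|}{1+y^2},$$
whose integral over $y>0$ is at most $C\beta$. Finally, $|G|\to1$ as $y\to0$ and as $y\to\infty$, so both jumps of $W$ have size $D/(\beta-\alpha)$. ∎

We now define the weights and the new estimate of $\chi_p$:
$$v_n=\int W(x)\kappa(x-n)\,dx,\qquad\rho_n=\frac{v_n}{\sum_kv_k},\qquad\widetilde X_p(T)=\sum_{n=1}^T\rho_n\ln\gamma_{pn}.\tag{11}$$
The $v_n$ vanish unless $3L\le n\le T$. By Lemma 2 with $g=1$ and by Lemma 3,
$$\sum_nv_n=1+O(e^{-K/2}).\tag{12}$$

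### 5.2 The numerical algorithm

The weights depend only on $T$, $\nu$ and $\eta$, so one table of weights serves all systems and all orbits. Once it is available, the only additional work is one multiplication per step and per exponent.

**Table 1.** The extrapolated standard method for the $p$ largest LCEs.

| | |
|---|---|
| Input | The map and its tangent map, an initial point, $p$ orthonormal vectors, and $T,\nu,\eta$. |
| Step 1 | **Compute** $\rho_1,\dots,\rho_T$ from (5), (6), (8) and (11). **Set** $\widetilde X_1,\dots,\widetilde X_p\gets0$. |
| Step 2 | **For** $n=1,\dots,T$ **do** Steps 3–5. |
| Step 3 | **Advance** the point and the vectors by one iteration. |
| Step 4 | **Orthonormalize** the vectors, recording $\gamma_{1n},\dots,\gamma_{pn}$. |
| Step 5 | **Set** $\widetilde X_q\gets\widetilde X_q+\rho_n\ln\gamma_{qn}$ for $q=1,\dots,p$. |
| Step 6 | **Return** $\widetilde X_1,\dots,\widetilde X_p$. |

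### 5.3 Behavior of $\widetilde X_p$ for general and chaotic orbits

**Theorem 1.** *There is an absolute constant $C_0$ such that, for all large $T$, the following statements hold.*

1. *$\sum|\rho_n|\le C_0$.*
2. *For every orbit and every real $\chi$,*
$$|\widetilde X_p(T)-\chi|\le C_0\max_{2L\le n\le T}|X_p(n)-\chi|.$$
*In particular, $\widetilde X_p(T)\to\chi_p$ whenever $X_p(T)\to\chi_p$.*
3. *$T\sum_{n=1}^T(\rho_n-1/T)^2\le C_0\eta+o(1)$, uniformly in $\eta$.*

*Proof.* By (12) it suffices to bound the corresponding expressions in $v_n$. Part 1 follows from (7) and (10).

For part 2, write $v_n=\int\kappa(t)W(n+t)\,dt$. If $|t|\le L$ and $x\in[n+t,n+t+1]\cap[\alpha,\beta]$, then $n\le x+L\le2x$. Therefore
$$\sum_nn|v_n-v_{n+1}|\le2\int|\kappa|\int x\,|dW|\le C.$$
Summation by parts, with $\rho_{T+1}=0$, gives
$$\widetilde X_p(T)-\chi=\sum_{n=1}^Tn(\rho_n-\rho_{n+1})(X_p(n)-\chi).$$
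The terms with $n<2L$ vanish, which proves part 2.

For part 3, let $v_n^0=\int W_0(x)\kappa(x-n)\,dx$. The Cauchy–Schwarz inequality, (7) and (10) give
$$\sum_n|v_n-v_n^0|^2\le\int|\kappa|\cdot\int|W-W_0|^2\sum_n|\kappa(x-n)|\,dx\le\frac{C\eta}T.$$
Also $|v_n^0|\le C/T$ for all $n$, and $v^0_n=(\beta-\alpha)^{-1}\int\kappa=(1+o(1))/T$ for $5L\le n\le T-2L$. Since $L=o(T)$, part 3 follows. ∎

Part 3 controls the fluctuations on chaotic orbits.

**Corollary 1.** *Let the initial data be random, and suppose that for a constant $\chi_p$ the variables $a_n=\ln\gamma_{pn}-\chi_p$ satisfy $\sup_n\sum_k|\mathbb E\,a_na_k|\le C_*$. Then*
$$T\,\mathbb E\,|\widetilde X_p(T)-X_p(T)|^2\le C_*(C_0\eta+o(1)).$$
*If $\eta=\eta(T)\to0$, any limit law of $\sqrt T(X_p-\chi_p)$ is also the limit law of $\sqrt T(\widetilde X_p-\chi_p)$.*

*Proof.* We have $\widetilde X_p-X_p=\sum d_na_n$ with $d_n=\rho_n-1/T$. Expand the square, use $|d_nd_k|\le(d_n^2+d_k^2)/2$, and apply part 3. ∎

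### 5.4 Behavior of $\widetilde X_p$ for quasiperiodic orbits

**Theorem 2.** *Consider an analytically reducible orbit whose frequency vector is Diophantine with exponent $\nu$. For any orthonormal initial vectors, any $p$ and all large $T$,*
$$|\widetilde X_p(T)-\chi_p|\le C\exp\left[-c\,\eta\,(T\ln^2T)^{1/(\nu+3)}\right],\tag{13}$$
*where $C$ and $c$ do not depend on $T$ or $\eta$.*

*If the exponent of the frequency vector is $\nu'>\nu$, the same weights give the bound $C\exp(-c\eta K^{\nu/\nu'})$. If the orbit is only smoothly reducible, with any Diophantine exponent, the error for fixed $\eta$ is $O(T^{-k})$ for every $k$.*

*Proof.* Let $\nu'\ge\nu$ be the Diophantine exponent. By (11) and (12) we have to estimate
$$\int_\alpha^\beta W(x)\sum_n\kappa(x-n)(\ln\gamma_{pn}-\chi_p)\,dx.$$
We insert (4), whose remainder contributes $O(e^{-cL})$. For large $T$ and $x\ge\alpha$, the rectangle of Lemma 2 lies in $|z|\ge A$. We divide the indices $j$ into three groups.

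*(i) $\|j\cdot\Omega\|_{\mathbb T}\ge3/h$.* By Lemma 2 and (10), these terms contribute at most $Ce^{-K/2}\sum M_j$.

*(ii) $0<\|j\cdot\Omega\|_{\mathbb T}<3/h$.* By (3), $|j|>J:=(\delta h/3)^{1/\nu'}$. By (7) and (10), these terms contribute at most $C\sum_{|j|>J}M_j$.

*(iii) $\|j\cdot\Omega\|_{\mathbb T}=0$.* By Lemma 2, such a term equals $\int Wg_j\,dx+O(M_je^{-K/2})$. Since $g_j(\infty)=0$, we have $g_j(x)=\sum_{k\ge1}g_{jk}x^{-k}$ with $|g_{jk}|\le M_jA^k$. The first $m$ terms are annihilated by (9). For $\alpha\ge2A$ this leaves
$$\left|\int Wg_j\,dx\right|\le CM_j(A/\alpha)^{m+1}\le CM_je^{-c\eta K},$$
because $m+1\ge\eta K/(3\ln T)$ and $\ln(\alpha/A)\ge c\ln T$ for large $T$.

Altogether,
$$|\widetilde X_p(T)-\chi_p|\le Ce^{-c\eta K}+C\sum_{|j|>J}M_j,\qquad J=(\delta/3)^{1/\nu'}K^{\nu/\nu'}.$$
The three claims now follow from the decay of the $M_j$. ∎

**Corollary 2.** *Estimate (13) holds for the whole spectrum on every analytic torus of Proposition 1, whether or not the twist is degenerate.*

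*Proof.* The frequency vector is $(\omega,0)$, which is Diophantine with exponent $\nu$. ∎

Cases (a) and (b) of Proposition 1 are the two kinds of tori with shear on which slow convergence was reported in [12].

A fixed $\eta$ gives the rate announced in the abstract. The choice $\eta=1/\ln T$ loses one logarithm in the exponent of (13), and in return it preserves the limit law in Corollary 1.

The constants in (13) depend only on $\delta$, $\nu$ and the bounds in Lemma 1. These bounds depend on the initial vectors, and they may be large when a vector is nearly tangent to the torus.

## 6 Optimality of the rate

We now show that (13) cannot be improved, even for integrable maps. Consider the symplectic maps of $\mathbb T^N\times\mathbb R^N$
$$f(\theta,I)=(\theta+\omega+I/b_2,\ I),\tag{14}$$
with the analytic metric
$$e^{2\varphi(\theta)}(d\theta^2+dI^2),\qquad\varphi(\theta)=\sum_{j\in\mathbb Z^N}e^{-|j|}e^{ij\cdot\theta}.$$
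We follow the orbit of $(\theta,0)$ and the deviation vector in the direction $(b_1\mathbf e_1,b_2\mathbf e_1)$, where
$$(\theta,b_1,b_2)\in\mathcal B=\mathbb T^N\times[1,2]^2.$$
All LCEs vanish, and
$$\ln\gamma_{1n}=\varphi(\theta+n\omega)-\varphi(\theta+(n-1)\omega)+\frac12\ln\frac{(n+b_1)^2+b_2^2}{(n-1+b_1)^2+b_2^2}.\tag{15}$$
The error of a weighting is therefore $\mathcal E_T=\sum\rho_n\ln\gamma_{1n}$.

**Theorem 3.** *Every stable weighting has the following properties.*

1. *Let $\nu>N$ and let $\delta>0$ be small enough. There is $C$ such that, for all large $T$,*
$$\max_{\mathcal D(\delta,\nu)\times\mathcal B}|\mathcal E_T|\ge e^{-CK_\nu(T)}.$$
2. *For almost every $(\omega,\theta,b_1,b_2)\in\mathbb T^N\times\mathcal B$ there is $C$ such that $|\mathcal E_T|\ge e^{-CK_N(T)}$ for infinitely many $T$.*

The sequence (15) has the form (4) with $A=10$, $M_j\le Ce^{-|j|}$ and no remainder, uniformly in the parameters. Thus (13) holds uniformly on $\mathcal D(\delta,\nu)\times\mathcal B$, and part 1 matches it, including the logarithmic factor. By Theorem 2 and part 2, for almost all parameters the rate $\exp(-T^a)$ is attainable for every $a<1/(N+3)$ and for no $a>1/(N+3)$.

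### 6.1 Thick sets of frequencies

**Definition 4.** For a compact set $E\subset\mathbb T^N$ and an integer $q\ge1$, let
$$\Xi_q=\{j\cdot\omega+2\pi k:\ \omega\in E,\ 0<|j|\le q,\ k\in\mathbb Z\}.$$
We call $E$ *$\nu$-thick* if there is $C_1$ such that $\operatorname{meas}(\Xi_q\cap[-\sigma,\sigma])\ge\sigma/C_1$ for all $q$ and all $\sigma\ge C_1q^{-\nu}$.

**Lemma 4.** *Every compact subset of $\mathbb T^N$ of positive measure is $N$-thick. For $\nu>N$ and small $\delta$, the set $\mathcal D(\delta,\nu)$ is $\nu$-thick.*

The proof is given in Appendix B.

We also use the *propagation of smallness* for analytic functions, due to Vessella [19] (see also [1]). Given a real box and $r_0,\mu>0$, there are $C,c>0$ with the following property. If a function is holomorphic and bounded by $1$ in the complex $r_0$-neighborhood of the box, and is bounded by $\varepsilon$ on a subset of the box of measure at least $\mu$, then it is bounded by $C\varepsilon^c$ on the whole box.

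### 6.2 The lower bound

**Lemma 5.** *Fix a stable weighting, a $\nu$-thick set $E$ and $\mu>0$. There is $C$ such that the following holds for large $T$. If for every $\omega\in E$ we have $|\mathcal E_T|\le\varepsilon$ on a subset of $\mathcal B$ of measure at least $\mu$, then $\varepsilon\ge e^{-CK_\nu(T)}$.*

*Proof.* Let $K=K_\nu(T)$, $q=\lceil K\rceil$ and $s=C_1q^{-\nu}$. For a function $g$ on $[0,T]$ put
$$\langle g\rangle=\sum_{n=1}^T\rho_n\int_{n-1}^ng(x)\,dx.$$
Then $\langle1\rangle=1$ and $|\langle g\rangle|\le\Gamma\sup|g|$. We shall split the constant $1$ into three functions whose brackets cannot add up to $1$ if $\varepsilon$ is too small.

*Step 1: separating the shear from the oscillations.* By (15),
$$\mathcal E_T=\sum_n\rho_n\big[\varphi(\theta+n\omega)-\varphi(\theta+(n-1)\omega)\big]+\frac12\left\langle\frac1{x+b_1+ib_2}+\frac1{x+b_1-ib_2}\right\rangle.$$
This expression is holomorphic in $(\theta,b_1,b_2)$ and bounded by $C\Gamma$ in a fixed complex neighborhood of $[0,2\pi]^N\times[1,3]\times[-1,2]$. By propagation of smallness, it is at most $\varepsilon_1=C\varepsilon^c$ in modulus on this box, for every $\omega\in E$. We may assume that $e^q\varepsilon_1\le1$, since otherwise the claim holds.

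Averaging over $\theta$ gives $|\operatorname{Re}\langle(x+z)^{-1}\rangle|\le\varepsilon_1$ for $|z-2|\le1$. The Taylor coefficients of $\langle(x+z)^{-1}\rangle$ at $z=2$ are real, so they are the cosine coefficients of its real part on the circle $|z-2|=1$. With $u=1/(x+2)$ we obtain
$$|\langle u^k\rangle|\le2\varepsilon_1\qquad(k\ge1).\tag{16}$$

Next consider
$$Z(\zeta)=\zeta\langle e^{-\zeta x}\rangle=\sum_n\rho_n\left(e^{-\zeta(n-1)}-e^{-\zeta n}\right).$$
For $j\neq0$, the $j$th Fourier coefficient of $\mathcal E_T$ in $\theta$ is $-e^{-|j|}Z(-ij\cdot\omega)$. Hence $|Z|\le e^q\varepsilon_1$ on $i\,\Xi_q$.

*Step 2: the initial part of the orbit is negligible.* In the right half-plane we have $|Z|\le2\Gamma$. Let $\zeta$ lie in the region
$$\sigma:=\operatorname{Re}\zeta\ge\max\{s,|\operatorname{Im}\zeta|\}.$$
The Poisson kernel at $\zeta$ is at least $1/(5\pi\sigma)$ on $i[-\sigma,\sigma]$. By thickness, $i\,\Xi_q$ therefore has harmonic measure at least $c_1=1/(5\pi C_1)$. Since $\ln|Z|$ is subharmonic and bounded above, and $|\zeta|\ge s$, it follows that
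$$|\langle e^{-\zeta x}\rangle|\le\varepsilon_2:=2\Gamma s^{-1}(e^q\varepsilon_1)^{c_1}.$$

The region is invariant under translation to the right, and for $k\ge1$
$$u^k=\int_0^\infty\frac{t^{k-1}e^{-2t}}{(k-1)!}\,e^{-tx}\,dt.$$
Thus $|\langle u^ke^{-\zeta x}\rangle|\le\varepsilon_2$ throughout the region, for all $k\ge0$.

Define the cutoff function
$$\Pi(x)=e^{-2sx}\sum_{a=0}^{q-1}\frac{(2sx)^a}{a!}.$$
Cauchy's estimates on the disc $|\zeta-2s|\le s$, which lies in the region, give
$$|\langle u^k\Pi\rangle|\le2^q\varepsilon_2\qquad(k\ge0).\tag{17}$$
Put $L_0=q/(8es)$. By Taylor's formula and the inequality $q!\ge(q/e)^q$,
$$0\le1-\Pi(x)\le\min\{1,\ x/(4L_0)\}^q.\tag{18}$$

*Step 3: the remaining part is too short for extrapolation.* Let $u_0=1/(T+2)$ and $r=\lceil\sqrt{\Gamma/(L_0u_0)}\,\rceil$. Since $L_0$ is of order $K^{\nu+1}$, equation (1) shows that for large $T$
$$L_0\le T,\qquad r\le CK/\ln T\le q.$$
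With $\mathsf T_r$ the Chebyshev polynomial of degree $r$, put
$$S(u)=\frac{\mathsf T_r(1+2L_0(u_0-u))}{\mathsf T_r(1+2L_0u_0)},$$
so that $S(0)=1$.

The denominator is at least $1+2r^2L_0u_0\ge2\Gamma$. For $0<x\le T$, the argument in the numerator lies in $[1-2L_0u,1]$. Since $|\mathsf T_r(t)|\le1$ for $|t|\le1$ and $|\mathsf T_r(t)|\le(2|t|)^r$ otherwise, the numerator is at most $\max\{1,4L_0/x\}^r$ in modulus. Together with (18) and $r\le q$, this gives
$$|S(1-\Pi)|\le\frac1{2\Gamma}\quad\text{on }[0,T].\tag{19}$$
By the recurrence for $\mathsf T_r$, the moduli of the coefficients of $S$ add up to at most $(4T+7)^r\le e^{CK}$.

Now write
$$1=(1-S)+S\,\Pi+S(1-\Pi).$$
The polynomial $1-S$ has no constant term. Taking brackets and using (16), (17) and (19), we find
$$1\le e^{CK}(2\varepsilon_1+2^q\varepsilon_2)+\tfrac12.$$
By the definitions of $\varepsilon_1$ and $\varepsilon_2$, this forces $\varepsilon\ge e^{-CK}$ with a larger $C$. ∎

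*Proof of Theorem 3.* Part 1 follows from Lemmas 4 and 5 with $E=\mathcal D(\delta,\nu)$.

If part 2 fails, then $|\mathcal E_T|^{1/K_N(T)}\to0$ on a set of positive measure. By Egorov's theorem the convergence is uniform on a subset of positive measure. By Fubini's theorem there are $\mu>0$ and a compact set $E\subset\mathbb T^N$ of positive measure over which all sections of this subset have measure at least $\mu$. Since $E$ is $N$-thick, this contradicts Lemma 5. ∎

Theorem 3 concerns stable weights chosen independently of the orbit. It makes no claim about nonlinear rules, such as the adaptive filters of [11].

## Appendix

### A The filter: Proof of Lemma 2

Let $k(t)$ be the even entire function given by formula (6). Let $\mathcal C$ be the positively oriented rectangle with horizontal sides $\operatorname{Im}z=\pm L$ and vertical sides through the half-integers just outside the first and last integers of $[x-L,x+L]$. Denote its upper and lower halves by $\mathcal C_\pm$, and write $t=z-x$, $v=\operatorname{Im}z$.

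On $\mathcal C$ we have $|t|\ge L-\frac12$ and
$$e^{-|v|/h}\left|e^{-t^2/(2hL)}\right|\le\exp\left(-\frac{|v|}{2h}-\frac{(\operatorname{Re}t)^2}{2hL}\right)\le Ce^{-K/2}.\tag{20}$$
Indeed, $|v|=L$ on the horizontal sides and $|\operatorname{Re}t|\ge L-\frac12$ on the vertical ones. Moreover, $|V(t/h)|/h\le Ch\,e^{2|v|/h}/L^2$ on $\mathcal C$, whose length is $O(L)$. Hence
$$\oint_{\mathcal C}|k(t)|\,e^{-3|v|/h}\,|dz|\le Ce^{-K/2}.\tag{21}$$

We may take $0\le\xi<2\pi$. By the residue theorem, the sum in the lemma equals
$$\oint_{\mathcal C}k(z-x)\,g(z)\,\frac{e^{i\xi z}}{e^{2\pi iz}-1}\,dz.$$
On $\mathcal C$ we have $|e^{2\pi iz}-1|\ge\frac12\max\{1,e^{-2\pi v}\}$, so the fraction is at most $2e^{-\|\xi\|_{\mathbb T}|v|}$ in modulus. For $\|\xi\|_{\mathbb T}\ge3/h$, the claim follows from (21).

For $\xi=0$, the fraction is $-1+O(e^{-2\pi|v|})$ on $\mathcal C_+$ and $O(e^{-2\pi|v|})$ on $\mathcal C_-$. By (21), the sum equals $-\int_{\mathcal C_+}kg\,dz+O(e^{-K/2})$. Split $k=k_++k_-$, where
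$$k_\pm(t)=\frac{h\,(e^{\pm it/h}-e^{\pm2it/h})}{2\pi t^2}\,e^{-t^2/(2hL)}.$$
By (20), $\int_{\mathcal C_\pm}k_\pm g\,dz=O(e^{-K/2})$. The sum therefore equals $-\oint_{\mathcal C}k_-g\,dz+O(e^{-K/2})$. The only singularity of $k_-$ is a simple pole at $t=0$ with residue $i/(2\pi)$, so $-\oint_{\mathcal C}k_-g\,dz=g(x)$. ∎

### B Thick sets: Proof of Lemma 4

The sets $\Xi_q$ increase with $q$ and are symmetric and $2\pi$-periodic. Consecutive values of $q^{-\nu}$ have a bounded ratio. It is therefore enough to show that
$$\operatorname{meas}\left(\Xi_q\cap[-Cq^{-\nu},Cq^{-\nu}]\right)\ge cq^{-\nu}\quad\text{for all }q\ge1.\tag{22}$$

*Sets of positive measure.* Let $\Xi'=\Xi_q\cap[-2\pi q^{-N},2\pi q^{-N}]$. By Dirichlet's principle, for every $\omega\in E$ there is $j$ with $0<|j|\le q$ and $j\cdot\omega\in\Xi'$ modulo $2\pi$. Each map $\omega\mapsto j\cdot\omega$ preserves normalized Lebesgue measure. Hence $\operatorname{meas}E\le C(2q+1)^N\operatorname{meas}\Xi'$, which is (22) with $\nu=N$.

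*Diophantine sets, $N=1$.* Let $F_0=F_1=1,F_2=2,\dots$ be the Fibonacci numbers. Let $\mathcal Y$ be the set of irrational $y\in(0,1)$ whose $i$th partial quotient is at most $C_2F_i^{\nu-1}$ for all $i$. Since $\sum F_i^{1-\nu}<\infty$, the Borel–Bernstein theorem shows that $\operatorname{meas}\mathcal Y>0$ for a suitable $C_2\ge4$.

Choose the largest $n$ with $F_n\le q$, so that $F_n>q/2$, and let $a_0=\lceil F_n^{\nu-1}\rceil$. Consider the continued fractions
$$t=[0;\underbrace{1,\dots,1}_{n},x],\qquad x=a+y,\quad a\in\{a_0,\dots,2a_0-1\},\quad y\in\mathcal Y.$$
Their denominators $d_i$ satisfy $d_i\ge F_i$ and $d_n=F_n$. The $(i+1)$th partial quotient of $t$ is thus at most $C_2d_i^{\nu-1}$, and so $d_{i+1}\le(C_2+1)d_i^\nu$. For $d_i\le j<d_{i+1}$ we obtain
$$\operatorname{dist}(jt,\mathbb Z)\ge\operatorname{dist}(d_it,\mathbb Z)>\frac1{2d_{i+1}}\ge\frac{j^{-\nu}}{2C_2+2}.$$
Hence $\omega=2\pi t\in\mathcal D(\delta,\nu)$ whenever $\delta\le\pi/(C_2+1)$.

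Up to sign and modulo $2\pi$,
$$F_n\omega=\frac{2\pi}{F_nx+F_{n-1}}.$$
The variable $x$ fills a subset of $[a_0,2a_0]$ of measure $a_0\operatorname{meas}\mathcal Y$. The right-hand side therefore fills a subset of $[0,2\pi/(a_0F_n)]$ of measure at least $2\pi\operatorname{meas}\mathcal Y/(9a_0F_n)$. Since $a_0F_n$ is of order $q^\nu$, this proves (22).

*Diophantine sets, $N>1$.* Fix one of the above numbers as $\omega_1$. The vectors $(\omega_2,\dots,\omega_N)$ that violate (3) for some $j$ with $(j_2,\dots,j_N)\ne0$ form a set of normalized measure at most $\pi^{-1}\delta\sum_{j\neq0}|j|^{-\nu}$. As $\nu>N$, this is less than $1$ for small $\delta$. Thus every such $\omega_1$ extends to a vector of $\mathcal D(\delta,\nu)$, and (22) follows with $j=(F_n,0,\dots,0)$. ∎
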